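\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Effective Hilbert Lemniscate]{An Effective Hilbert Lemniscate Theorem in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32U35, 32W20, 32E30}
\keywords{Lemniscate, extremal function, Fekete points, Monge-Amp\`ere measure, rate of approximation}

\maketitle

\section{\bf Introduction.}

By Hilbert's lemniscate theorem, a compact set $K\subset\C$ with connected complement can be approximated from outside by sets $\{|p|\le1\}$, with $p$ a polynomial. The degree that is needed is well understood. Siciak's estimates for Fekete polynomials \cite{S1} show that $\frac1m\log^+|p|$, with $\deg p=m$, can be brought within $O(\frac{\log m}{m})$ of the Green function when $K$ is a continuum. The error is a negative power of $m$ whenever the Green function is H\"older continuous. See \cite{A,BKS,LY} for refinements and for applications to Julia sets.

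For a compact set $K\subset\C^n$ the role of the Green function is taken by
$$V_K(z):=\sup\{u(z): u \text{ psh in }\C^n,\ u\le\log^+|z|+O(1),\ u\le0\text{ on }K\},$$
where psh stands for plurisubharmonic. Its zero set is the polynomial hull $\hat K$, and $K$ is {\it regular} if $V_K$ is continuous; see \cite{K}. The role of $p$ is taken by a {\it regular polynomial map} $F=(F_1,\dots,F_n)$ of degree $m$. This means that the $F_j$ have degree $m$ and that their leading homogeneous parts vanish simultaneously only at $0$. Write $|F|:=\max_j|F_j|$. The {\it lemniscate} $\{|F|\le1\}$ is compact, and its extremal function is $\frac1m\log^+|F|$.

The difficulty for $n\ge2$ is that $n$ polynomials adapted to $K$ tend to have some common zeros far from $K$. Bishop \cite{B} approximates $K$ by selected components of a set defined by $n$ polynomials. Nivoche \cite{N} obtains proper maps having almost all of their zeros in the selected components. Bloom, Levenberg and Lyubarskii \cite{BLL} obtain whole lemniscates for regular circled sets in $\C^2$, and they ask whether this can be done in general. (See \cite{RZ} for Reinhardt domains.) To our knowledge no bound for the degree has been available for general sets.

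We prove such a bound. It is uniform over all compact sets, polynomial in $\C^2$, and quasi-polynomial in every dimension. Let $K^\eps$ denote the closed $\eps$-neighborhood of $K$.

\begin{theorem}\label{main}
For each $n\ge2$ there is a constant $C$ with the following property. If $K$ is a nonempty compact subset of the closed unit ball of $\C^n$ and $0<\eps\le\frac12$, then there is a regular polynomial map $F$ of degree
\begin{equation}\label{degree}
m\le\eps^{-C}\quad(n=2),\qquad m\le\exp\bigl(C\log^2\tfrac1\eps\bigr)\quad(n\ge3),
\end{equation}
such that
\begin{equation}\label{approx}
V_{K^\eps}-\eps\le\tfrac1m\log^+|F|\le V_K\quad\text{on }\C^n.
\end{equation}
In particular $K\subset\{|F|\le1\}\subset\{V_{K^\eps}\le\eps\}$.
\end{theorem}

We make three comments.
\begin{itemize}
\item The compact sets $\{V_{K^\eps}\le\eps\}$ decrease to $\hat K$. So the theorem contains a positive answer to the question of \cite{BLL}.
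\item If $V_K$ is H\"older continuous with exponent $\alpha$, then maps of degree at most $m$ approximate $V_K$ uniformly with error $O(m^{-c\alpha})$ in $\C^2$, and $O(e^{-c\alpha\sqrt{\log m}})$ in $\C^n$. Here $c=c(n)>0$.
\item A cube requires $m\ge c/\eps$ (see section 4). Hence for $n=2$ only the exponent in (\ref{degree}) can be improved. We do not know whether a polynomial bound holds for $n\ge3$.
\end{itemize}

The other aim of \cite{BLL} was to discretize the equilibrium measure $(dd^cV_K)^n$ by the solutions of $n$ polynomial equations. This can also be done with a rate. We normalize $dd^c=\frac i\pi\partial\db$, so that the measure has mass one.

\begin{theorem}\label{measures}
Suppose in addition that $K$ is regular and polynomially convex, and put $\theta:=\eps+\max_{K^\eps}V_K$. The map $F$ in Theorem \ref{main} satisfies $0\le V_K-\frac1m\log^+|F|\le\theta$. It can be chosen so that $U:=\frac1m\log\max_j|F_j-1|$ satisfies
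$$\Bigl|\int\varphi\,(dd^cU)^n-\int\varphi\,(dd^cV_K)^n\Bigr|\le C\theta\,\|\varphi\|_{C^2}$$
for all test functions $\varphi$, and so that $U\to V_K$ locally uniformly on $\C^n\setminus\partial K$ as $\eps\to0$.
\end{theorem}

Here $(dd^cU)^n$ is the normalized counting measure of the $m^n$ solutions of $F_1=\dots=F_n=1$.

The first $n-1$ components of $F$ will be powers of polynomials of a moderate degree $k$. These cut out a smooth curve $\Gamma$ passing through a full set of Fekete points. In section 2 we reduce Theorem \ref{main} to finding on $\Gamma$ a function of the right size with no zeros away from $K$. The reduction uses $L^2$ estimates, in the manner of Duval--Sibony \cite{DS} and Guedj \cite{G}.

The problem on $\Gamma$ is solved in section 3. The main point is Lemma \ref{green}. It says that, outside small discs about the Fekete points, the extremal function is within $O(k^{-1}\log^2k)$ of a harmonic function on $\Gamma$. We prove it by playing a lower bound for the number of independent polynomials on a piece of $\Gamma$ against an upper bound in terms of capacity. Section 4 contains the proof of Theorem \ref{measures}, and applications to Hausdorff approximation and to Julia sets.

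\section{\bf Reduction to a curve.}

From now on constants $C$, and those implied by $O(\cdot)$, depend only on $n$. Let $k$ be an integer that is large in terms of $n$, and set
$$L:=\log k,\qquad\delta:=k^{-1/2},\qquad E:=K^\delta,\qquad V:=V_E.$$
We write $a\prec b$, or $b\succ a$, if $a\le k^Cb$. Comparison with balls gives
$$\log^+(|z|/2)\le V(z)\le\log\bigl(1+\delta^{-1}\min_{x\in E}|z-x|\bigr),$$
so $V$ is continuous and psh.

Let $X=(X_0,X')$ be homogeneous coordinates on $\PP^n\supset\C^n$. Let $\omega=dd^c\log|X|$, and let $\dist$ be the chordal distance, so that $dd^c\log\dist(\cdot,a)\ge-\omega$. The function $H(X):=\log|X_0|+V(X'/X_0)$ extends to a psh function on $\C^{n+1}$. Thus $v:=H-\log|X|$ is a function on $\PP^n$ with $dd^cv\ge-\omega$. Moreover
\begin{equation}\label{lip}
|v|\le CL,\qquad|v(x)-v(y)|\le C\delta^{-1}\dist(x,y).
\end{equation}
For the second bound we adapt an argument of B\l ocki \cite[Proposition 3.5]{S2}. If $A$ is unitary and $t=\|A-I\|$ is small, then $H(A(1,z))\le Ct/\delta$ on $E$. Hence $H(A(1,z))\le V(z)+Ct/\delta$ on $\C^n$, that is, $v\circ A\le v+Ct/\delta$. We put $V=+\infty$ at infinity. Then $\min(V,1)$ obeys the same Lipschitz bound.

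Let $R_j$ be the space of homogeneous polynomials of degree $j$, viewed as sections of $\OO(j)$. Besides the Fubini--Study norm $|s|_{FS}$ on $\OO(j)$ we use
$$|s|_V:=|s|_{FS}\,e^{-jv},\qquad\|s\|:=\sup_{\PP^n}|s|_V.$$
On $\C^n$ we have $|s|_V=|s(1,z)|e^{-jV(z)}$. By the definition of $V$, therefore, $\|s\|=\max_E|s(1,z)|$ for $s\in R_j$.

Near a point $a$ we use the frame $e_a(X):=e^{v(a)}\langle X,\tilde a\rangle$ of $\OO(1)$, where $\tilde a$ is a unit lift of $a$. By (\ref{lip}), $\log|e_a^j|_V=O(1)$ on the ball $B(a,k^{-2})$ if $j=O(k)$. So for these degrees the derivatives of $s/e_a^j$ at $a$, of any fixed order, are $\prec\|s\|$. Also $\|s\|\prec(\int|s|_V^2)^{1/2}$.

We need two estimates for $\db u=\alpha$, where $\alpha$ is a $(0,q)$-form on $\PP^n$ with values in $\OO(j)$ and $q\ge1$.
\begin{itemize}
\item[(A)] If $\db\alpha=0$ and $\psi$ is quasi-psh with $dd^c\psi\ge-(j+n)\omega$, there is a solution with $\int|u|_{FS}^2e^{-2\psi}\le C\int|\alpha|_{FS}^2e^{-2\psi}$.
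\item[(B)] If $\alpha$ is $\db$-exact and $|j|=O(k)$, there is a solution with $\int|u|_V^2\prec\int|\alpha|_V^2$.
\end{itemize}
Statement (A) is the H\"ormander--Demailly theorem \cite{D}, since the canonical bundle is $\OO(-n-1)$. It gives (B) for $j\ge-n$, with $\psi=\max(j,0)v$. For $j\le-n-1$, the transpose of the operator in question is $\db$ on $(0,n-q)$-forms with values in $\OO(-j-n-1)$. The dual norm agrees with $|\cdot|_V$ up to a factor $e^{O(L)}$. A closed operator and its transpose are solvable on their ranges with the same constant, so (B) holds in this case too.

For $0\le j\le k$ and $x\in\PP^n$,
\begin{equation}\label{peak}
\text{there is }s\in R_j\text{ with }|s(x)|_V=1\text{ and }\|s\|\prec1.
\end{equation}
Indeed, cut off $e_x^j$ in $B(x,k^{-2})$ and apply (A) with $\psi=jv+n\log\dist(\cdot,x)$.

Let $Z\subset E$ be a set of Fekete points of degree $k-2$, that is, $\dim R_{k-2}$ points maximizing the modulus of the Vandermonde determinant. Its Lagrange polynomials $\ell_a\in R_{k-2}$ satisfy
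\begin{equation}\label{lagrange}
\|\ell_a\|=1,\qquad A=\sum_{a\in Z}A(1,a)\,\ell_a\quad(A\in R_{k-2}).
\end{equation}
By (\ref{peak}), $\max_a|\ell_a|_V\succ1$ everywhere. Put $l:=\lfloor k/n\rfloor$.

\begin{lemma}\label{choice}
There are $P_0,\dots,P_n\in R_k$ and $S_0,\dots,S_n\in R_l$ of norm at most one, with $P_1,\dots,P_n$ vanishing on $Z$, such that at every $x\in\PP^n$:
\begin{itemize}
\item[(i)] $\max_{0\le i\le n}|P_i(x)|_V\succ1$ and $\max_{0\le i\le n}|S_i(x)|_V\succ1$;
\item[(ii)] for $p=n-1$ and $p=n$, either $\max_{1\le i\le p}|P_i(x)|_V\succ1$, or the differential of $(P_1,\dots,P_p)/e_x^k$ at $x$ is onto with least singular value $\succ1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take independent standard Gaussian vectors for the norm $(\int|s|_V^2)^{1/2}$, with $P_1,\dots,P_n$ drawn from the subspace vanishing on $Z$. With probability close to one all their norms are $\prec1$, and we work on this event.

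By (\ref{peak}), the values of $P_0$ and of the $S_i$ at a given point have densities $\prec1$. At $a\in Z$ the same is true of the differentials of $P_1,\dots,P_n$, as one sees from the products of $\ell_a$ with quadrics through $a$. Since $\#Z\prec1$, there is $r\succ1$ such that, with probability close to one, the assertions about the $P_i$ hold within distance $r$ of $Z$.

If $\dist(x,Z)\ge r$, choose $a$ with $|\ell_a(x)|_V\succ1$. The same products realize every unit $1$-jet at $x$ with norm $\prec1$. So the $1$-jets of $P_1,\dots,P_n$ at $x$ have density $\prec1$. A $p\times n$ matrix with least singular value at most $t$ has a row within $\sqrt n\,t$ of the span of the others. Hence the probability that both quantities in (ii) are at most $t$ is
$$\prec t^{2p}\,t^{2(n-p+1)}=t^{2n+2}.$$
The same bound applies to each quantity in (i), and for the $S_i$ it applies at every $x$. By the derivative bounds it suffices to test these conditions on a net of $\prec t^{-2n}$ points. Take $t$ to be a sufficiently large negative power of $k$, and then normalize the sections.
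\end{proof}

Put $P':=(P_1,\dots,P_{n-1})$, $|P'|_V:=\max_{1\le i<n}|P_i|_V$, and
$$\Gamma:=\{P'=0\},\qquad Y:=\Gamma\cap\{P_n=0\}\supset Z.$$
Then $\Gamma$ is a smooth complete intersection curve, hence connected, of degree $k^{n-1}$. Lemma \ref{choice} and the implicit function theorem give
\begin{equation}\label{loj}
|P'|_V\succ\dist(\cdot,\Gamma),\qquad\max_{1\le i\le n}|P_i|_V\succ\dist(\cdot,Y).
\end{equation}
They also give a radius $\rho\succ1$, $\rho\le k^{-3}$, with two properties. First, the points of $Y$ are more than $100\rho$ apart. Second, for $a\in\Gamma$ the ball $B(a,100\rho)$ has holomorphic coordinates $(\zeta,t)\in\C\times\C^{n-1}$, centered at $a$ and distorting distances by at most one percent, in which $\Gamma=\{t=0\}$.

We write $D(a,r)$ for the disc $\{|\zeta|<r,\ t=0\}$. We also fix a maximal $\rho$-separated set $\NN\subset\Gamma$ containing $Z$. Note that $\#\NN\prec1$. The following one-dimensional result is proved in section 3.

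\begin{theorem}\label{curve}
There are a multiple $m\ge k^2$ of $k$, with $m\le k^C$ if $n=2$ and $m\le e^{CL^2}$ in general, and a holomorphic section $q$ of $\OO(m)$ over $\Gamma\cap\{V>\delta\}$ such that
$$e^{-\delta m}\le|q|_V\le e^{\delta m}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We approximate $q$ by a polynomial on part of the tube
$$\TT:=\{V>2\delta,\ |P'|_V<w\},\qquad w:=e^{-8n\delta k}.$$
Observe that $\log m=o(\delta k)$. By (\ref{loj}), $\TT$ lies within distance $\prec w$ of $\Gamma$ and has volume $\prec w^{2n-2}$.

For $a\in\NN$ with $V(a)>3\delta/2$, extend $q$ to $B(a,50\rho)$ by $q_a:=(q/e_a^m)(\zeta,0)\,e_a^m$. The harmonic function $\log|q/e_a^m|$ is $O(m)$, so its gradient is $\prec m$ on $D(a,60\rho)$. Since $q_a=q_b=q$ on $\Gamma$, it follows that
\begin{equation}\label{compare}
|q_a/q_b-1|\prec mw,\qquad\bigl|\log|q_a|_V\bigr|\le\delta m+1
\end{equation}
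at points of $\TT$ within $3\rho$ of both $a$ and $b$. Patch the $q_a$ by a partition of unity subordinate to the balls $B(a,3\rho)$, with gradients $\prec1$. This gives a smooth section $\tilde q$ on $\TT$ with
$$|\tilde q/q_a-1|+|\db\tilde q/q_a|\prec mw\quad\text{on }\TT\cap B(a,3\rho).$$

Next we build a weight. Fix a small constant $c>0$ and define
\begin{align*}
\Psi_1(x)&:=\max\{\log|q_a(x)|_V-c\dist(x,a)^2:\ a\in\NN,\ \dist(x,a)\le3\rho\},\quad x\in\TT,\\
\Psi_2&:=\tfrac mk\log|P'|_V+(8n+4)\delta m,\qquad\Psi_3:=m(6\delta-V).
\end{align*}
Every $x\in\TT$ is within $2\rho$ of $\NN$. By (\ref{compare}), a point $a$ at distance close to $3\rho$ from $x$ therefore cannot give the maximum. As in Richberg's gluing \cite{R}, it follows that $\Psi_1$ is continuous and $dd^c(mv+\Psi_1)\ge-(m+1)\omega$. Also $|\Psi_1|\le2\delta m$.

We have $dd^c(mv+\Psi_i)\ge-m\omega$ for $i=2,3$, and
\begin{equation}\label{edge}
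\max(\Psi_2,\Psi_3)\ge3\delta m\quad\text{wherever }V\le3\delta\text{ or }|P'|_V\ge w/2.
\end{equation}
Let $\Psi$ be $\max(\Psi_1,\Psi_2,\Psi_3)$ on $\TT$ and $\max(\Psi_2,\Psi_3)$ elsewhere. By (\ref{edge}), $dd^c(mv+\Psi)\ge-(m+1)\omega$ on $\PP^n$. Clearly $\Psi\le(8n+4)\delta m$.

Take a Lipschitz cutoff $\chi$ with compact support in $\TT$ and gradient $\prec1/w$, equal to one where $V\ge3\delta$ and $|P'|_V\le w/2$. By (A) and (\ref{edge}) we can solve $\db u=\db(\chi\tilde q)$ with
$$\int|u|_V^2e^{-2\Psi}\prec(mw)^2w^{2n-2}+w^{-2}e^{-2\delta m}\prec m^2w^{2n}.$$
Then $Q:=\chi\tilde q-u$ belongs to $R_m$. The mean value inequality on balls of radius $m^{-2}$ gives $\|Q\|\le e^{(8n+5)\delta m}$.

Now suppose that $V(x)\ge10\delta$ and $|P'(x)|_V\le w_1:=we^{-8\delta k}$. Let $a\in\NN$ be nearest to $x$. Let $\Delta$ be the polydisc about $x$ with radius $\rho/2$ in $\zeta$ and radii $w_1$ in $t$. On $\Delta$ we have $V\ge9\delta$ and $|P'|_V\le we^{-7\delta k}$, so $\Psi_2,\Psi_3\le-3\delta m$. Hence $\chi=1$ and $\Psi=\log|q_a|_V+O(1)$ there, and
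$$\int_\Delta|Q/q_a-1|^2\prec m^2w^{2n}.$$
As $Q/q_a$ is holomorphic,
$$|Q(x)/q_a(x)-1|\prec mw^nw_1^{1-n}=me^{-8\delta k}.$$
Thus $|Q(x)|_V\ge e^{-2\delta m}$ for large $k$.

Finally set
$$F:=e^{-\delta m}\bigl(P_1^{m/k},\dots,P_{n-1}^{m/k},\,e^{-(8n+5)\delta m}Q\bigr),\qquad c_n:=8n+9.$$
We have $|F|_V\le e^{-\delta m}$ everywhere. Treating separately the cases $|P'|_V>w_1$ and $|P'|_V\le w_1$, we get $|F|_V\ge e^{-c_n\delta m}$ on $\{V\ge10\delta\}$. This set contains the hyperplane at infinity, so $F$ is regular. On $\C^n$ the two bounds read
\begin{equation}\label{final}
|F|\le e^{m(V-\delta)}\ \text{ everywhere},\qquad|F|\ge e^{m(V-c_n\delta)}\ \text{ where }V\ge10\delta.
\end{equation}
Choose $k=O(\eps^{-2})$ so large that $2c_n\delta\le\eps$. Since $V_{K^\eps}\le V\le V_K$, we obtain (\ref{degree}) and (\ref{approx}).
\end{proof}

\section{\bf Main result on the curve.}

In this section we prove Theorem \ref{curve}. Put $\kappa:=(n-1)k-n-1$. The Poincar\'e residue is a nowhere vanishing holomorphic $1$-form $\eta$ on $\Gamma$ with values in $\OO(-\kappa)$. In our charts and frames it is $d\zeta/\det(\partial P'/\partial t)$, up to a factor $e^{O(L)}$. So $1\prec|\eta|_V\prec1$.

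We use three standard facts about complete intersections. Every holomorphic section of $\OO(j)$ on $\Gamma$ comes from $R_j$. The homogeneous ideal of $Y$ is $(P_1,\dots,P_n)$. The ideal $(S_0,\dots,S_n)$ contains $R_j$ for $j>(n+1)(l-1)$.

\subsection{Outline of the proof.}

{\em Step 1.} Let
$$\Omega:=\Gamma\setminus\bigcup_{a\in Z}\overline{D(a,\rho)},\qquad\mu:=k(\omega+dd^cv)|_\Gamma.$$
The measure $\mu$ is positive, of mass $k^n$. The set $\Gamma\cap\{V>\delta\}$ lies in $\Omega$, at distance more than $\rho$ from $\partial\Omega$. Let $g$ be the continuous function on $\Gamma$ with $dd^cg=-\omega$ in $\Omega$ and $g=v$ off $\Omega$. Put $h:=k(g-v)$. Then $dd^ch=-\mu$ in $\Omega$ and $h=0$ off $\Omega$, so $h\ge0$.

\begin{lemma}\label{green}
We have $h\le CL^2$.
\end{lemma}

{\em Step 2.} We solve $\db$ for functions on $\Omega$.

\begin{lemma}\label{dbar}
For every square integrable $(0,1)$-form $\alpha$ on $\Omega$ there is a function $u$ with $\db u=\alpha$ and $\|u\|_{L^2(\Omega)}\le M\|\alpha\|_{L^2(\Omega)}$. Here $M=k^C$ if $n=2$, and $M=e^{CL^2}$ in general.
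\end{lemma}

{\em Step 3.} We construct zero-free functions with prescribed winding numbers, following the usual proof of Abel's theorem \cite[\S20]{F}. Join $a,b\in\NN$ by an edge if $\dist(a,b)\le3\rho$. Every path in $\Gamma$ with ends in $\NN$ is homotopic to a path of edges. So $H_1(\Gamma,Z;\R)$ has a basis $\gamma_1,\dots,\gamma_r$, with $r\prec1$, consisting of simple edge loops and of simple edge paths with ends in $Z$. Each has $\prec1$ edges.

To an edge from $a$ to $b$ we attach a function $\phi$, using the chart at $a$. It equals $1-\zeta(b)/\zeta$ on $D(a,5\rho)$ and $1$ off $D(a,6\rho)$. In between we cut off the logarithm of $1-\zeta(b)/\zeta$. Then
$$|\db\phi/\phi|\prec1,\qquad\log|\phi|=\log\dist(\cdot,b)-\log\dist(\cdot,a)+O(L).$$
Let $\phi_i$ be the product of these functions along $\gamma_i$. Zeros and poles cancel, except at the ends. Thus $\phi_i$ is smooth and zero-free on $\Omega$, with $|\log|\phi_i||+|\db\phi_i/\phi_i|\prec1$. Its winding number along a loop in $\Omega$ is, up to a fixed sign, the intersection number of the loop with $\gamma_i$.

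Solve $\db u_i=\db\phi_i/\phi_i$ by Lemma \ref{dbar}, and put $f_i:=\phi_ie^{-u_i}$. These functions are holomorphic and zero-free on $\Omega$. Interior estimates give
$$\bigl|\log|f_i|\bigr|\prec M\quad\text{on }\Gamma\cap\{V>\delta\}.$$
By Lefschetz duality the forms $d\arg f_i$ span $H^1(\Omega;\R)$.

{\em Step 4.} Since $\Omega$ is an open Riemann surface, $\OO(1)$ has a zero-free holomorphic section $s$ on it. The function $g-\log|s|_{FS}$ is harmonic. By Step 3 it equals $\sum t_i\log|f_i|+\operatorname{Re}G$, with $t_i\in\R$ and $G$ holomorphic. Set
$$q:=s^me^{mG}\prod_if_i^{\lfloor mt_i\rfloor}.$$
Then
$$\log|q|_V=\frac mk\,h-\sum_i\bigl(mt_i-\lfloor mt_i\rfloor\bigr)\log|f_i|.$$
By Lemma \ref{green}, the modulus of this function on $\Gamma\cap\{V>\delta\}$ is at most $CmL^2/k+k^CM$. That is less than $\delta m$ as soon as $m\ge k^{C+1}M$. So Theorem \ref{curve} follows from the two lemmas. The next two subsections prepare the proof of Lemma \ref{green}.

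\subsection{Division, interpolation and a Cauchy kernel.}

\begin{lemma}\label{division}
Let $(G_0,\dots,G_n)$ be $(P_0,\dots,P_n)$ or $(S_0,\dots,S_n)$, and let $j=O(k)$. If $A\in R_j$ lies in the ideal of the $G_i$, then $A=\sum G_iB_i$ with homogeneous $B_i$ satisfying $\|B_i\|\prec\|A\|$.
\end{lemma}

\begin{proof}
We use the Koszul complex, as in \cite{H}. Let $e$ be the degree of the $G_i$. Consider forms with values in $\Lambda^p\C^{n+1}\otimes\OO(j-pe)$, and let $\iota$ be contraction with $G$ in the first factor. Put $\sigma:=\bar G/\sum|G_i|^2$. Then $\iota\db=\db\iota$ and $\iota(\sigma\wedge a)+\sigma\wedge\iota a=a$. In particular $\iota$ is exact.

Define $a_1:=A\sigma$ and $a_{p+1}:=\sigma\wedge\db a_p$. Then $a_p$ is a $(0,p-1)$-form, $\iota a_1=A$, and $\iota a_{p+1}=\db a_p$. Lemma \ref{choice}(i) gives $|a_p|_V\prec\|A\|$.

The top form $a_{n+1}$ is $\db$-exact. To see this, write $A=\iota B'$ with $B'$ holomorphic. Exactness of $\iota$ gives successively $a_1-B'=\iota c_2$ and $a_p-\db c_p=\iota c_{p+1}$, ending with $a_{n+1}=\db c_{n+1}$.

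Now put $b_{n+2}=0$, and use (B) to solve $\db b_p=a_p-\iota b_{p+1}$ for $p=n+1,n,\dots,2$. For $p\le n$ the right side is closed, and so it is exact, because line bundles on $\PP^n$ have no cohomology in degrees $1,\dots,n-1$. Then $B:=a_1-\iota b_2$ is holomorphic, $\iota B=A$, and $\|B\|\prec\|A\|$.
\end{proof}

\begin{lemma}\label{interp}
Let $j\ge nk-n$ and $j=O(k)$. Any values of norm at most one, prescribed on $Y$, are taken by some $A\in R_j$ with $\|A\|\prec1$.
\end{lemma}

\begin{proof}
Extend the value at $y\in Y$ as a multiple of $e_y^j$, and cut it off in $B(y,\rho)$. Correct the sum by (A), with
$$\psi=n\log\max_{1\le i\le n}|P_i|_{FS}+\max(j-nk,0)\,v=jv+n\log\max_{1\le i\le n}|P_i|_V+O(L).$$
By (\ref{loj}) the weighted norm of the data is $\prec1$. The correction vanishes on $Y$, since $e^{-2\psi}$ is not integrable there.
\end{proof}

The next lemma is where we use that $\Gamma$ passes through the Fekete points.

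\begin{lemma}\label{kernel}
For $y\in Y\setminus Z$ there is a meromorphic $1$-form $\Phi_y$ on $\Gamma$, with values in $\OO(2-k)$, whose residue at $y$ has norm one and which satisfies
$$|\Phi_y|_V\prec1/\dist(\cdot,Z\cup\{y\}).$$
\end{lemma}

\begin{proof}
Choose a unit vector $r_y$ in the fiber of $\OO(2-k)$ at $y$. By (\ref{lagrange}) there are vectors $r_a$, $a\in Z$, of norm at most one, with
$$r_yA(y)+\sum_{a\in Z}r_aA(a)=0\qquad(A\in R_{k-2}).$$
By Serre duality, these are the residues of a form $\Phi$ that has at most simple poles on $Z\cup\{y\}$ and no other poles. It remains to obtain the bound.

The section $P_n\Phi/\eta$ is the restriction of some $B\in R_{\kappa+2}$. The residues determine $B$ on $Y$. Its values there have norm $\prec1$, and they vanish off $Z\cup\{y\}$. The degree of $P_0B$ is $nk-n+1$. So Lemma \ref{interp} gives $A$ with $A=P_0B$ on $Y$ and $\|A\|\prec1$.

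Now $A-P_0B\in(P_1,\dots,P_n)$. Hence Lemma \ref{division} applies, and $A=\sum P_iB_i$ with $\|B_0\|\prec1$. On $Y$ we have $B_0=B$. By (\ref{loj}), the form $\Phi_y:=B_0\eta/P_n$ has the required properties.
\end{proof}

\subsection{Counting points by energy.}

For a real continuous function $\chi\in W^{1,2}(\Gamma)$ put
$$\DD(\chi):=\int_\Gamma d\chi\wedge d^c\chi,\qquad\EE(\chi):=\int\chi^2d\mu+L\,\DD(\chi).$$
We use a standard inequality of Hardy type. Let $b$ be Lipschitz on $\Gamma$, with $|b|\le\beta$ and $dd^cb=\nu_1-\nu_2$ for positive measures $\nu_1,\nu_2$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\int\chi^2e^{b/\beta}dd^cb&=-\int e^{b/\beta}\bigl(2\chi\,d\chi\wedge d^cb+\beta^{-1}\chi^2db\wedge d^cb\bigr)\\
&\le\beta\int e^{b/\beta}d\chi\wedge d^c\chi.
\end{align*}
Therefore
\begin{equation}\label{hardy}
\int\chi^2d\nu_1\le e^2\Bigl(\int\chi^2d\nu_2+\beta\,\DD(\chi)\Bigr).
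\end{equation}
Taking $b=-v$ shows that $\int\chi^2\omega\le C\EE(\chi)$.

\begin{lemma}\label{count}
Fix $c\ge1$. There is $C'=C'(n,c)$ such that the following hold for $0\le\chi\le1$.
\begin{itemize}
\item[(a)] If $r$ is the number of points of $Y$ within $k^{-c}$ of the support of $\chi$, then $\int\chi^2d\mu\le C'(r+L\,\DD(\chi))$.
\item[(b)] Let $y_1,\dots,y_r\in\Gamma$ and $A_1,\dots,A_r\in R_{k-2}$ satisfy $\|A_i\|\le k^c$, $|A_i(y_i)|_V=1$, and $A_i(y_j)=0$ for $j\ne i$. If $\chi=1$ within distance $k^{-c}$ of each $y_i$, then $r\le C'\EE(\chi)$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof constants may depend on $c$. We let $c_1$ be a further, sufficiently large, constant.

(a) Put $b:=\max(\log|P_n|_V,-c_1L)$ and $\nu:=\mu+dd^cb\ge0$. By (\ref{loj}), $b=\log|P_n|_V$ outside disjoint discs of radius less than $k^{-c}/2$ about the points of $Y$. So $\nu$ is carried by these discs and gives mass one to each. Apply (\ref{hardy}) to $-b$.

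(b) Put
$$b_0:=\max_i\log\bigl(|A_i|_V\dist(\cdot,y_i)\bigr),\qquad b:=\max(b_0,-c_1L).$$
Then $\nu:=dd^cb+\mu+\omega\ge0$. Choose $r_0\succ1$, with $r_0\le\frac12\min(\rho,k^{-c})$, such that $|A_i|_V\ge\frac12$ on $D(y_i,3r_0)$. The discs $D_i:=D(y_i,r_0)$ are then disjoint. On $\bar D_i$ we have $b_0=\log|\zeta|+O(L)$, with a constant independent of $c_1$.

Hence $b=-c_1L$ for $|\zeta|\le k^{-c_1-C}$, while $b\ge-CL$ for $|\zeta|=r_0$. By (\ref{lip}), $\mu+\omega$ has a potential on $D_i$ with oscillation $O(1)$. Jensen's formula now gives $(c_1+C)\nu(D_i)\ge c_1-C$. So $\nu(D_i)\ge\frac12$ for large $c_1$. By (\ref{hardy}), $r/2\le\int\chi^2d\nu\le C'\EE(\chi)$.
\end{proof}

\subsection{Proof of Lemma \ref{green}.}

We divide the argument into four parts.

\medskip
\noindent{\bf a.} {\em A crude modulus of continuity.} The connected curve $\Gamma$ is covered by the $\prec1$ discs $D(a,5\rho)$, $a\in\NN$. Two discs whose centers are joined by an edge overlap in area $\succ1$. Since $h$ vanishes on a disc of radius $\rho$, chaining the Poincar\'e inequalities of these discs gives $\int h^2\omega\prec\DD(h)$. On the other hand,
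$$\DD(h)=\int h\,d\mu=k\int h\,\omega-k\int dh\wedge d^cv\prec\DD(h)^{1/2}.$$
So $\int h^2\omega\prec1$.

As $dd^c(g-\max v)^+\ge-\omega$ on $\Gamma$, the mean value inequality gives $|g|\prec1$. Now $g$ solves $dd^cg=-\omega$, with Lipschitz boundary values on well separated circles of radius $\rho$. The interior and boundary H\"older estimates give $|h(x)-h(x')|\prec\dist(x,x')^{1/2}$. So there is $r_*\succ1$ such that
\begin{equation}\label{modulus}
|h(x)-h(x')|\le1\quad\text{if }\dist(x,x')\le r_*.
\end{equation}

\medskip
\noindent{\bf b.} {\em Level sets.} Put $\mu_t:=\mu\{h>t\}$. Fix $t\ge0$ and $\lambda\ge1$, and let $t_i:=t+i\lambda L$. The constants below do not depend on $t$ or $\lambda$. Consider the following functions of $h$, affine on the intervals where they are not specified:
\begin{itemize}
\item $\chi_1=1$ for $t_1\le h\le t_4$, and $\chi_1=0$ for $h\le t$ and for $h\ge t_5$;
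\item $\chi_2=0$ for $h\le t_2$, and $\chi_2=1$ for $h\ge t_3$;
\item $\chi_3=0$ for $h\le t_5$, and $\chi_3=1$ for $h\ge t_6$.
\end{itemize}
For any $T>0$ we have
\begin{equation}\label{energy}
\int_{\{t<h<t+T\}}dh\wedge d^ch=\int\min\bigl((h-t)^+,T\bigr)\,d\mu\le T\mu_t.
\end{equation}
Thus $L\,\DD(\chi_i)\le6\mu_t/\lambda$. Let $Y_t:=Y\cap\{h\ge t_4\}$. From Lemma \ref{count}(a) for $\chi_3$, together with (\ref{modulus}), and from the definition of $\EE$, we get
\begin{equation}\label{two}
\mu_{t_6}\le C\bigl(\#Y_t+\mu_t/\lambda\bigr),\qquad\EE(\chi_1)\le\mu_t-\mu_{t_6}+6\mu_t/\lambda.
\end{equation}

\medskip
\noindent{\bf c.} {\em The rank estimate.} We claim that
\begin{equation}\label{rank}
\#Y_t\le C\EE(\chi_1).
\end{equation}
We may assume $Y_t\ne\emptyset$. Let $\Sigma:=\{t_2\le h\le t_3\}$. By (\ref{modulus}) it is at distance at least $r_*$ from $Z\cup Y_t$. The function $\chi_2$ is zero near $Z$ and one near $Y_t$. For $y\in Y_t$ and $A\in R_{k-2}$, Stokes' theorem and Lemma \ref{kernel} therefore give
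\begin{equation}\label{maxprin}
|A(y)|_V=\frac1{2\pi}\Bigl|\int_\Sigma d\chi_2\wedge A\Phi_y\Bigr|\prec\max_\Sigma|A|_V.
\end{equation}
Here we used that $\DD(\chi_2)$ and the area of $\Gamma$ are $\prec1$.

Let $\tau=k^{-c}$, with $c=c(n)$ to be fixed. Maximize
$$\tau^{-r}\bigl|\det\bigl(A_i(y_j)\bigr)_{i,j\le r}\bigr|_V$$
over all $r\ge0$, all $y_1,\dots,y_r\in\Sigma$, and all $A_1,\dots,A_r$ in the unit ball of $R_{k-2}$. The empty determinant is one. Let $\Pi$ be the projection of $R_{k-2}$ onto the span of the maximizing $A_i$ given by interpolation at the maximizing $y_j$. The value $(A-\Pi A)(y)$ is the ratio of a determinant of size $r+1$ to the maximizing one. Hence
\begin{equation}\label{proj}
\max_\Sigma|A-\Pi A|_V\le\tau\|A\|\qquad(A\in R_{k-2}).
\end{equation}
Likewise, Cramer's rule and comparison with determinants of size $r-1$ show that the Lagrange basis of $\Pi$ has norms at most $r/\tau\prec1$. By (\ref{modulus}), $\chi_1=1$ within $r_*$ of $\Sigma$. So Lemma \ref{count}(b) gives $r\le C\EE(\chi_1)$.

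Let $W$ be the space of sections over $Y_t$ of $\OO(j)$, where $j:=k-2+n^2l\ge nk$, with the maximum norm. By Lemma \ref{interp}, a unit vector $f\in W$ extends to an element of $R_j$ of norm $\prec1$. Since $k-2+l>(n+1)(l-1)$, we can apply Lemma \ref{division} $n^2$ times in succession. We obtain
$$f=\sum_{|\alpha|=n^2}S^\alpha A_\alpha\ \text{ on }Y_t,\qquad A_\alpha\in R_{k-2},\quad\|A_\alpha\|\prec1.$$
By (\ref{maxprin}) and (\ref{proj}), the distance in $W$ from $f$ to $\sum S^\alpha\Pi A_\alpha$ is at most $k^C\tau$, with $C$ independent of $c$. Fix $c$ so that this is at most $\frac12$.

The sums $\sum S^\alpha\Pi A_\alpha$ lie in a fixed subspace of $W$ of dimension at most $Cr$. Every unit vector of $W$ is within $\frac12$ of that subspace, so the subspace is all of $W$. Thus $\#Y_t\le Cr$, which proves (\ref{rank}).

\medskip
\noindent{\bf d.} {\em Iteration.} Combining (\ref{two}) and (\ref{rank}), we find $C_0=C_0(n)\ge1$ with
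$$\mu_{t_6}\le C_0(\mu_t-\mu_{t_6})+C_0\mu_t/\lambda.$$
Take $\lambda=2C_0$ and add $C_0\mu_{t_6}$ to both sides, as in Widman's hole-filling argument \cite{W}. This gives
$$\mu_{t+6\lambda L}\le\frac{C_0+\frac12}{C_0+1}\,\mu_t\qquad(t\ge0).$$
Since $\mu_0\le k^n$, there is $t\le CL^2$ with $\mu_t\le1/k$.

Suppose that $h(x)>t+2L$ for some $x$. The function $\chi:=\min((h-t)^+/L,1)$ equals one within $r_*$ of $x$. By (\ref{energy}), $\EE(\chi)\le2\mu_t\le2/k$. But (\ref{peak}) and Lemma \ref{count}(b), with $r=1$, give $1\le C\EE(\chi)$. This is impossible for large $k$. Hence $h\le t+2L$. \qed

\subsection{Proof of Lemma \ref{dbar}.}

On $\Omega$ give $\OO(-\kappa)$ the metric $|\cdot|_{FS}\,e^{(\kappa+1)g}$. Its curvature is $-\kappa\omega+(\kappa+1)\omega=\omega$. Its ratio to $|\cdot|_V$ is $e^{(\kappa+1)h/k+v}$, which is $e^{O(L^2)}$ by Lemma \ref{green}. H\"ormander's theorem on the open Riemann surface $\Omega$ solves $\db(u\eta)=\alpha\wedge\eta$ with an absolute constant in this metric. Since $1\prec|\eta|_V\prec1$, we get $M=e^{CL^2}$.

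Now let $n=2$, so that $\kappa=k-3$. By the Hahn--Banach theorem it suffices to prove
\begin{equation}\label{apriori}
\|\beta\|_{L^2}\prec\|\db\beta\|_{L^2}
\end{equation}
for smooth $(1,0)$-forms $\beta$ with compact support in $\Omega$. For $i=0,1,2$, H\"ormander's theorem on the compact curve $\Gamma$ gives a $(1,0)$-form $\beta_i$ with values in $\OO(1)$ such that
$$\db\beta_i=X_i\db\beta,\qquad\|\beta_i\|_{L^2}\le C\|\db\beta\|_{L^2},$$
in the Fubini--Study norms. The form $X_i\beta-\beta_i$ is holomorphic, so it equals $A_i\eta$ with $A_i\in R_{k-2}$.

On the discs $D(a,\rho)$, $a\in Z$, we have $A_i\eta=-\beta_i$. The mean value inequality gives $|A_i(a)|_V\prec\|\db\beta\|_{L^2}$. By (\ref{lagrange}), $\|A_i\|\prec\|\db\beta\|_{L^2}$. Hence $\|X_i\beta\|_{L^2}\prec\|\db\beta\|_{L^2}$. Since $\sum|X_i|_{FS}^2=1$, (\ref{apriori}) follows. \qed

\section{\bf Rates for the Monge-Amp\`ere measures.}

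We go back to $\C^n$ and to the map $F$ of section 2. Note that $m\ge1/\eps$.

\begin{proof}[Proof of Theorem \ref{measures}]
The definition of the extremal function gives $V_K-\max_{K^\eps}V_K\le V_{K^\eps}$. So the first assertion follows from (\ref{approx}). By regularity, $\theta\to0$ as $\eps\to0$. By (\ref{final}), $|F|\le\frac12$ on $K$, so $U\to0$ uniformly there. On compact subsets of $\C^n\setminus K$ the function $V_K$ has a positive lower bound, and the first assertion gives $U\to V_K$ uniformly. None of this changes if the $F_j$ are multiplied by unimodular constants. We now choose these constants.

Let $\mathbb T$ be the unit torus in $\C^n$. Let $\nu_c$ be $m^{-n}$ times the counting measure of $F^{-1}(c)$, with multiplicities. Put
$$\sigma_c:=\bigl(dd^c\tfrac1m\log^+|F-c|\bigr)^n=\int_{\mathbb T}\nu_{c+\xi}\,d\xi,$$
where $d\xi$ is normalized Haar measure. For $c\in\mathbb T\cup\{0\}$, both $\nu_c$ and $\sigma_c$ are carried by $\{|F|\le2\}\subset\{|z|<6\}$. Moreover $\frac1m\log^+|F-c|$ is within $2\theta$ of $V_K$. Integration by parts, as in the Chern--Levine--Nirenberg inequality \cite{K}, gives
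\begin{equation}\label{cln}
|\langle\sigma_c-(dd^cV_K)^n,\varphi\rangle|\le C\theta\|\varphi\|_{C^2},
\end{equation}
where the norm may be taken over $\{|z|\le7\}$.

Since $\sigma_0$ is the mean of the $\nu_c$ over $\mathbb T$, there is $c\in\mathbb T$ with $\langle\nu_c,|z|^2\rangle\ge\langle\sigma_0,|z|^2\rangle$. For this $c$, (\ref{cln}) gives
$$\langle\sigma_c-\nu_c,|z|^2\rangle\le C\theta.$$
If $\varphi$ is psh on $\{|z|<7\}$, then $\langle\nu_b,\varphi\rangle$ is a psh function of $b$ near the closed polydisc of radius $2$. So $\langle\sigma_c-\nu_c,\varphi\rangle\ge0$. For a general $\varphi$, apply this to $C\|\varphi\|_{C^2}|z|^2\pm\varphi$. We obtain
$$|\langle\sigma_c-\nu_c,\varphi\rangle|\le C\theta\|\varphi\|_{C^2}.$$
(Testing against a single strictly psh function is also the idea of Cegrell's criterion quoted in \cite[section 4]{BLL}.) Replace $F_j$ by $F_j/c_j$. Then $(dd^cU)^n=\nu_c$, and (\ref{cln}) completes the proof.
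\end{proof}

\noindent{\bf Example.} Let $K=[-1,1]^n$, and let $F$ be any polynomial map of degree $m$ with $|F|\le1$ on $K$. By Chebyshev's inequality, the coefficient of $z_1^m$ in each $F_j$ has modulus at most $2^{m-1}$. But $V_K(z_1,0,\dots,0)=\log|2z_1|+o(1)$ as $z_1\to\infty$. So
$$\sup_{\C^n}\bigl(V_K-\tfrac1m\log^+|F|\bigr)\ge\frac{\log2}m.$$
The normalization in Theorem \ref{main} is obtained by a dilation. For this set $\theta=O(\sqrt\eps)$, so (\ref{approx}) forces $m\ge c\eps^{-1/2}$. The bound $m\ge c/\eps$ quoted in the introduction is the one for approximating $V_K$ itself within $\eps$. In either formulation the degree must grow like a power of $1/\eps$.

\medskip

\noindent{\bf Remark 1.} If $K$ is convex, or is any compact subset of $\R^n$, then the lemniscate in Theorem \ref{main} lies in $K^{C\sqrt\eps}$. Indeed, let $V_{K^\eps}(z)\le\eps$, so that $|z|\le4$, and let $t$ be the Euclidean distance from $z$ to $K$. In the convex case let $a\in K$ be nearest to $z$. In the real case let $s$ be the distance from $x=\operatorname{Re}z$ to $K$. Take respectively
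$$p(\xi)=\frac{1+\frac14\langle\xi-a,z-a\rangle}{1+t^2/8},\qquad p(\xi)=1+\frac{s^2-\sum_j(\xi_j-x_j)^2}{25}.$$
Then $|p|\le1$ on $K$ and $|p(z)|\ge1+t^2/25$. The definition of $V_{K^\eps}$ gives $1+t^2/25\le(1+C\eps)e^{2\eps}$.

\medskip

\noindent{\bf Remark 2.} The dimension matters in (\ref{degree}) only through Lemma \ref{dbar}. On a plane curve of degree $k$, holomorphic differentials are polynomials of degree $k-3$, so the Fekete points on the curve control them. For $n\ge3$ their degree is about $(n-1)k$, and we have to use Lemma \ref{green} instead. If $L^2$ could be replaced by $L$ in that lemma, Theorem \ref{main} would hold with polynomial degree in every dimension.

\medskip

We end with a several-variable version of the approximation by Julia sets in \cite{LY,BKS}. The passage from lemniscates to dynamics is the same as in those papers. The {\it filled Julia set} $\mathcal K_f$ of a regular polynomial map $f$ is the set of points with bounded orbit.

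\begin{proposition}
Let $K$ and $\eps$ be as in Theorem \ref{main}. There is a regular polynomial map $f$, of degree $m\ge2$ satisfying (\ref{degree}), with
$$K\subset\mathcal K_f\subset\{V_{K^\eps}\le\eps\}.$$
\end{proposition}

\begin{proof}
Take $a\in K$ and $f:=a+F$. By (\ref{final}), $f$ maps $E$ into the ball of radius $\sqrt n\,e^{-\delta m}\le\delta$ about $a$, which lies in $E$. So $K\subset\mathcal K_f$.

If $V(z)\ge2c_n\delta$, then (\ref{final}) gives $|F(z)|\ge e^{mV(z)/2}$. Hence
$$V(f(z))\ge\log\frac{e^{mV(z)/2}-1}2\ge2V(z),$$
and the orbit of $z$ is unbounded. Since $V_{K^\eps}\le V$ and $2c_n\delta\le\eps$, the second inclusion follows.
\end{proof}

\end{document}
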